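\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\md}{\mathop{}\!\mathrm{d}}
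\newcommand{\me}{\mathrm{e}}
\newcommand{\cco}{\overline{\mathrm{co}}\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}

\title{Empirical approximation to invariant measures for strongly interacting McKean--Vlasov processes:\\ a sharp spectral criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a spectral criterion for recovering an invariant measure of a McKean--Vlasov process from one self-interacting trajectory. The criterion concerns the response map, which sends a frozen mean field to the mean field it produces in equilibrium. If the derivative of this map has no real eigenvalue in $[1,\infty)$, then one explicit weighting of the past, the same for all equations, makes the empirical measure converge almost surely. For smooth Hilbert-valued mean fields there is also a central limit theorem at rate $\sqrt t$. No weak interaction, monotonicity or gradient structure is needed, and the invariant measure may be unstable for the McKean--Vlasov flow. Conversely, for elliptic noise and Hilbert-valued mean fields, a real eigenvalue larger than one at an invariant measure excludes convergence to it for every time-independent weight with a density of bounded variation. This gives a necessary and sufficient condition that remains valid when invariant measures are not unique.
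\end{abstract}

\section{Introduction}

A single trajectory of an ergodic Markov process is enough to compute its invariant measure. For a McKean--Vlasov process this recipe is circular, since the trajectory cannot be simulated without knowing its law. Du, Jiang and Li~\cite{DJL} (see also~\cite{ABRS}) removed the circularity by replacing the law in the coefficients with a weighted empirical measure of the trajectory itself,
\[
\cE^\pi_t[Y]=\int_0^1\delta_{Y_{ts}}\,\pi_t(\md s).
\]
Here $\pi=(\pi_t)$ is a deterministic family of probability measures on $[0,1]$, called a \emph{weight}, and we write $\cE_t$ when $\pi_t$ is the Lebesgue measure. They proved that the resulting self-interacting process finds the invariant measure when a monotonicity condition keeps the interaction weak. They read this as a partial equivalence between mean-field interaction and self-interaction, and they raised the question of equations with several invariant measures.

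We ask how far this method reaches. It turns out that, for a confined process and a well chosen weight, the strength of the interaction does not matter. The only obstruction comes from the \emph{real} eigenvalues of a certain linear operator.

Let $W$ be a $d$-dimensional Wiener process with augmented filtration $(\cF_t)$. Let $\bB$ be a separable real Banach space, let $\varphi:\bR^d\to\bB$ be $1$-Lipschitz, and let $U\subset\bB$ be an open convex set containing the closed convex hull $\cco\varphi(\bR^d)$. For $b:\bR^d\times U\to\bR^d$ and $\sigma:\bR^d\times U\to\bR^{d\times d}$, we consider the McKean--Vlasov equation
\begin{equation}\label{eq:mv}
\md X_t=b(X_t,\E\varphi(X_t))\md t+\sigma(X_t,\E\varphi(X_t))\md W_t
\end{equation}
and its self-interacting counterpart
\begin{equation}\label{eq:si}
\md Y_t=b(Y_t,m_t)\md t+\sigma(Y_t,m_t)\md W_t,\qquad m_t=\cE^\pi_t[Y](\varphi),\qquad Y_0=y\in\bR^d.
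\end{equation}
The interaction need not be finite-dimensional. For instance, if $\bB$ is the Lipschitz-free space over $\bR^d$ and $\varphi(x)=\delta_x-\delta_0$, then $|\mu(\varphi)-\nu(\varphi)|$ is the Wasserstein distance $\cW_1(\mu,\nu)$. For fixed $m\in U$, let $P^m_t$ be the semigroup of the frozen equation
\begin{equation}\label{eq:frozen}
\md\hat X_t=b(\hat X_t,m)\md t+\sigma(\hat X_t,m)\md W_t .
\end{equation}

\begin{asmp}\label{as:1}
The function $b$ is Lipschitz on bounded sets, and $\sigma$ is bounded and Lipschitz. There are constants $K,c>0$ and $\alpha>\beta\ge0$ such that, for all $x,x'\in\bR^d$, $m,m'\in U$ and $t\ge0$,
\begin{gather}
\la b(x,m)-b(x',m'),x-x'\ra\le K(|x-x'|^2+|m-m'|^2),\nonumber\\
2\la b(x,m),x\ra\le K-\alpha|x|^2+\beta|m|^2,\label{eq:conf}\\
\cW_1(\delta_xP^m_t,\delta_{x'}P^m_t)\le K\me^{-ct}|x-x'|.\label{eq:erg}
\end{gather}
\end{asmp}

Condition \eqref{eq:conf} only asks for confinement at infinity, and it allows bounded interaction forces of any size. Condition \eqref{eq:erg} involves the frozen equation alone. It holds if that equation is uniformly contractive under synchronous coupling, in which case the noise may be degenerate. By reflection coupling~\cite{Eb}, it also holds if $\sigma$ is a nonzero multiple of the identity and, in addition to the one-sided Lipschitz condition above,
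\begin{equation}\label{eq:eb}
\la b(x,m)-b(x',m),x-x'\ra\le K|x-x'|-c'|x-x'|^2\quad\text{for some }c'>0 .
\end{equation}

By \eqref{eq:erg}, equation \eqref{eq:frozen} has a unique invariant measure $\mu_m$ with finite first moment. We define the \emph{response map}
\[
\Phi:U\to U,\qquad \Phi(m)=\mu_m(\varphi).
\]
The invariant measures of \eqref{eq:mv} with finite first moment, the only ones we consider, are exactly the measures $\mu_m$ with $\Phi(m)=m$.

\begin{asmp}\label{as:2}
The map $\Phi$ is continuously Fr\'echet differentiable.
\end{asmp}

Proposition~\ref{prop:diff} derives this from conditions on the coefficients.

Our weight, denoted by $\pi^{(\infty)}$, mixes running averages whose gains range from $t^{-3/4}$ to $t^{-5/8}$:
\begin{equation}\label{eq:univ}
m_t=\int_0^1z_a(t)\md a,\qquad \dot z_a(t)=t^{(a-6)/8}\,[\varphi(Y_t)-z_a(t)],\qquad z_a(0)=\varphi(y).
\end{equation}
It does not depend on $b$, $\sigma$, $\varphi$ or $d$.

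\begin{thm}\label{thm:A}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold, and suppose that $D\Phi(m)$ has no eigenvalue in $[1,\infty)$ for any $m\in U$. Then \eqref{eq:mv} has a unique invariant measure $\mu_*$. With the weight $\pi^{(\infty)}$ and any initial point,
\[
\cW_2(\cE_t[Y],\mu_*)=O(t^{-\eps})\quad\text{a.s.},
\]
where $\eps>0$ depends only on $d$.
\end{thm}

Weak interaction keeps the spectrum of $D\Phi$ inside the unit disc. Theorem~\ref{thm:A} allows it to lie anywhere in $\mathbf C\setminus[1,\infty)$. For averages of test functions, Theorem~\ref{thm:clt} gives the Monte Carlo rate $t^{-1/2}$ with a Gaussian limit.

The excluded half-line cannot be made smaller, except possibly at its endpoint. Call a weight \emph{stationary} if $\pi_t$ does not depend on $t$ and has a density of bounded variation. The Lebesgue weight is an example. Say that a weight \emph{selects} $\mu_*$ if $\cW_1(\cE_t[Y],\mu_*)\to0$ with positive probability. The next result does not assume uniqueness of the invariant measure.

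\begin{thm}\label{thm:B}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold, let $\bB$ be a Hilbert space, and let $\sigma$ be invertible everywhere. Let $\mu_*=\mu_{m_*}$ be an invariant measure of \eqref{eq:mv} such that $1$ is not an eigenvalue of $D\Phi(m_*)$. Then some stationary weight selects $\mu_*$ if and only if $D\Phi(m_*)$ has no eigenvalue in $(1,\infty)$. In that case $\pi^{(\infty)}$ also selects $\mu_*$.
\end{thm}

This criterion differs from stability under the McKean--Vlasov flow, for which see~\cite{Cor}. In Example~\ref{ex:loop} the invariant measure is unstable for that flow and the Lebesgue weight fails almost surely, yet $\pi^{(\infty)}$ succeeds almost surely. In Example~\ref{ex:lin} the McKean--Vlasov process is exponentially ergodic, yet every stationary weight fails.

The idea behind Theorem~\ref{thm:A} is the following. With the Lebesgue weight, $m_t$ follows the ODE $\dot m=\Phi(m)-m$ in logarithmic time~\cite{BLR}. An equilibrium of this ODE is unstable as soon as an eigenvalue of $D\Phi$ has real part larger than one. The weight \eqref{eq:univ} instead spreads its mass thinly over many time scales. Seen from one of these scales, the faster averages, of total mass $\theta$, have already relaxed to $\Phi(m_t)$, while the slower ones have not moved. Hence $m_t-\theta\Phi(m_t)$ is nearly constant. This forces $m_t$ to be nearly constant whenever $I-\theta D\Phi$ is invertible. Passing through the scales moves $\theta$ from $0$ to $1$, so the memory of the process carries out the method of continuity. Lemma~\ref{lem:scale} turns this into a global nonlinear estimate.

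We now compare with earlier work. The results of~\cite{DJL} have been extended, within contractive regimes, to nonconvex confinement and Langevin dynamics~\cite{CD1,CD2}, to Euler schemes~\cite{CP}, and to general law-dependent chains~\cite{ABCK}. The general convergence theorems for strong interactions that we know from the literature use a gradient structure. For symmetric interactions on compact manifolds, Bena\"im and Raimond~\cite{BR3} showed that nondegenerate local minima of the free energy are selected and, under an additional hypothesis on the kernel, that saddles are not. A central limit theorem on compact manifolds is given in~\cite{BR4}, and results on $\bR^d$ in~\cite{Ku,KK}. Du, Ren, Suciu and Wang~\cite{DRSW} treated convex energies that depend on finitely many moments, using exponential weights. Without symmetry, Bena\"im, Ledoux and Raimond~\cite{BLR} showed that the empirical measure can cycle forever. None of these results gives convergence for non-gradient interactions of arbitrary strength. Theorem~\ref{thm:B} can be seen as the non-gradient counterpart of the selection theorem in~\cite{BR3}.

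Several ingredients come from elsewhere. Uniqueness of the fixed point in Theorem~\ref{thm:A} is essentially Kellogg's theorem~\cite{Ke}. It is known in control theory that memory enlarges the region of \emph{linear} stability; see~\cite{Ma} for fractional equations and~\cite{DKKS,So} for delayed feedback. Our point is that a pointwise spectral condition yields \emph{global} convergence. For ODEs such an implication is false in general, as the counterexample to the Markus--Yamabe conjecture shows~\cite{CEGHM}. We handle the noise by the Poisson equation method~\cite{BMP}, and our central limit theorem follows the averaging idea of Polyak and Juditsky~\cite{PJ}. The nonconvergence result belongs to the tradition of~\cite{Pe,BD}, although its proof uses the Laplace transform instead of a stable manifold.

Section~2 contains the full statements. Section~3 proves averaging estimates for SDEs with a slowly varying parameter. Section~4 proves the convergence theorems, and Section~5 the selection theorem. Section~6 gives examples. Section~7 supplies well-posedness, moment bounds and differentiability of $\Phi$.

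\section{Main results}

Assumptions~\ref{as:1} and~\ref{as:2} are in force unless stated otherwise. Set
\[
\delta=\frac1{4d+6},\qquad \cS=\{m\in U:\ D\Phi(m)\text{ has an eigenvalue in }[1,\infty)\}.
\]
We place \eqref{eq:univ} in a family of weights $\pi^{(n)}$, $n\in\{1,2,\dots,\infty\}$. For $a\in[0,1)$ and $t>0$, define
\[
\gamma_a(t)=\begin{cases}2^{\lfloor na\rfloor}/t,&n<\infty,\\ t^{(a-6)/8},&n=\infty,\end{cases}
\qquad G_a(s,t)=\int_s^t\gamma_a(u)\md u .
\]
Let $\pi^a_t$ be the probability measure on $[0,1]$ with distribution function $s\mapsto\me^{-G_a(ts,t)}$, and put $\pi^{(n)}_t=\int_0^1\pi_t^a\md a$. With $z_a(t)=\int\varphi(Y_{ts})\,\pi^a_t(\md s)$, we have
\begin{equation}\label{eq:z}
m_t=\int_0^1z_a(t)\md a,\qquad \dot z_a(t)=\gamma_a(t)[\varphi(Y_t)-z_a(t)].
\end{equation}
For finite $n$ the weight is stationary,
\[
\pi^{(n)}(\md s)=\frac1n\sum_{j=0}^{n-1}2^js^{2^j-1}\md s ,
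\]
and a simulation stores only $n$ running averages. The case $n=1$ is the Lebesgue weight.

\begin{thm}\label{thm:conv}
\textup{(a)} Let $\pi=\pi^{(\infty)}$. Almost surely, either $m_t$ has a limit point in $\cS$ as $t\to\infty$, or there is an invariant measure $\mu_*=\mu_{m_*}$, possibly random, such that
\begin{equation}\label{eq:rate}
|m_t-m_*|+\cW_1(\cE_t[Y],\mu_*)=O(t^{-\delta/2}),\qquad \cW_2(\cE_t[Y],\mu_*)=O(t^{-\delta/7}).
\end{equation}

\textup{(b)} Suppose that $\cS\cap\cco\Phi(U)=\emptyset$. Then \eqref{eq:mv} has a unique invariant measure $\mu_*=\mu_{m_*}$. Moreover, there is $n_0<\infty$ such that \eqref{eq:rate} holds a.s.\ for every $y$ and every weight $\pi^{(n)}$ with $n_0\le n\le\infty$.
\end{thm}

For a Lipschitz function $f$, let
\[
v_f(m)=\lim_{t\to\infty}\frac1t\,\E\bigg|\int_0^t[f(\hat X_s)-\mu_m(f)]\md s\bigg|^2,
\]
where $\hat X$ is the stationary solution of \eqref{eq:frozen}.

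\begin{thm}\label{thm:clt}
In the setting of Theorem~\ref{thm:conv}\textup{(b)}, let $\bB$ be a Hilbert space.

\textup{(a)} If $n_0\le n<\infty$, then $|m_t-m_*|=O(t^{-\kappa})$ a.s.\ for every $\kappa<1/2$.

\textup{(b)} Let $n=\infty$, let $f:\bR^d\to\bR$ be Lipschitz, and put $A=D\Phi(m_*)$. Suppose that, for some bounded linear functional $l$,
\begin{equation}\label{eq:taylor}
\Phi(m_*+h)=m_*+Ah+O(|h|^2),\qquad \mu_{m_*+h}(f)=\mu_*(f)+lh+O(|h|^2).
\end{equation}
Then, with $\tilde f=f+l(I-A)^{-1}\varphi$,
\[
\sqrt t\,\big(\cE_t[Y](f)-\mu_*(f)\big)\ \Longrightarrow\ \mathcal N\big(0,v_{\tilde f}(m_*)\big).
\]
\end{thm}

Under the hypotheses of Proposition~\ref{prop:diff}, \eqref{eq:taylor} holds for every Lipschitz $f$. In general the order $t^{-1/2}$ cannot be improved, even without interaction.

For a stationary weight, write $\hat\pi(\zeta)=\int_0^1s^\zeta\,\pi(\md s)$.

\begin{thm}\label{thm:sel}
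Let $\sigma$ be invertible everywhere, and let $\mu_*=\mu_{m_*}$ be an invariant measure of \eqref{eq:mv}.

\textup{(a)} If $m_*\notin\cS$, then $\pi^{(n)}$ selects $\mu_*$ for $n=\infty$ and for all sufficiently large finite $n$.

\textup{(b)} Let $\bB$ be a Hilbert space and $\pi$ a stationary weight. If $\lambda\hat\pi(\zeta_0)=1$ for some complex eigenvalue $\lambda$ of $D\Phi(m_*)$ and some $\zeta_0$ with $\RE\zeta_0>0$, then $\pi$ does not select $\mu_*$.
\end{thm}

\begin{rmk}\label{rmk:leb}
Theorem~\ref{thm:A} is contained in Theorem~\ref{thm:conv}(b). On $[0,\infty)$, the function $\hat\pi$ decreases continuously from $1$ to $0$. A real eigenvalue $\lambda>1$ therefore satisfies the condition of Theorem~\ref{thm:sel}(b) for every stationary weight, and Theorem~\ref{thm:B} follows. For the Lebesgue weight, $\hat\pi(\zeta)=1/(1+\zeta)$, so any eigenvalue with $\RE\lambda>1$ prevents selection.
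\end{rmk}

\begin{rmk}
The global hypothesis of Theorem~\ref{thm:A} is also close to necessary, in the following sense. Let $U=\bB$ be a Hilbert space and let $\sigma$ be invertible. The hypothesis is unchanged if the argument $m$ of the coefficients is shifted to $m+h$. On the other hand, suppose that $D\Phi(m^\circ)$ has an eigenvalue in $(1,\infty)$ at some point $m^\circ$. The shift $h=m^\circ-\Phi(m^\circ)$ then makes $\mu_{m^\circ}$ invariant, and no stationary weight selects it.
\end{rmk}

\begin{rmk}
We make no claim about selection when $1$ is an eigenvalue, and the obstruction is proved for stationary weights only. The Wasserstein exponents in \eqref{eq:rate} are not optimized, and the constants may be large. Our standing assumptions are different in form from those of~\cite{DJL}, which allow unbounded $\sigma$ and coefficients that are only $\cW_2$-Lipschitz in the measure.
\end{rmk}

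\section{Averaging for SDEs with a slowly varying parameter}

This section uses only Assumption~\ref{as:1}. We write $\|\cdot\|_p$ for the norm of $L^p(\bP)$, $p\ge2$, and $C$ for a constant that may change from line to line.

We first record three consequences of It\^o's formula. Let $Z,Z'$ solve \eqref{eq:frozen} on $[s,s+h]$ with adapted parameters $m_u,m'_u$ in place of $m$, and with the same Wiener process. Gronwall's inequality gives
\begin{equation}\label{eq:stab}
\sup_u\|Z_u-Z'_u\|_p\le C_{p,h}\Big(\|Z_s-Z_s'\|_p+\sup_u\|m_u-m'_u\|_p\Big).
\end{equation}
Next, let $Z,Z'$ be independent copies of a solution of \eqref{eq:frozen} with a deterministic initial point. Since $\sigma$ is bounded,
\begin{equation}\label{eq:indep}
\sup_{u\le1}\|Z_u-Z'_u\|_p\le C_p ,
\end{equation}
uniformly in the initial point and in $m$. Finally, for an adapted parameter, \eqref{eq:conf} and Young's inequality give
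\begin{equation}\label{eq:mom}
\frac{\md}{\md t}\E|Z_t|^p\le C_p-(\beta+c_p)\E|Z_t|^p+\beta\,\E|m_t|^p,\qquad c_p>0,\quad c_2=\alpha-\beta .
\end{equation}

We consider an integer $T\ge1$ and a continuous adapted pair $(Y_t,m_t)_{t\ge T}$ in $\bR^d\times U$ that solves the SDE in \eqref{eq:si}. We assume that, for every $p\ge2$,
\begin{equation}\label{eq:slow}
\|Y_t\|_p+\|m_t\|_p\le K_p,\qquad \|m_t-m_s\|_p\le K_p\,s^{-5/8}(t-s),\qquad T\le s\le t.
\end{equation}
By Lemma~\ref{lem:wp}, this holds with $T=1$ for the weights $\pi^{(n)}$ and for all stationary weights. The constants below may depend on $(K_p)$, but not on $T$. Put
\[
\xi^f_t=f(Y_t)-\mu_{m_t}(f),\qquad \cD(s,t)=\sup\bigg\{\bigg|\int_s^t\xi^g_u\md u\bigg|:\ g:\bR^d\to\bR\text{ is $1$-Lipschitz}\bigg\}.
\]
By the Hahn--Banach theorem, $|\int_s^t\xi^\varphi_u\md u|\le\cD(s,t)$.

\begin{prop}\label{prop:avg}
Let $f$ be a $1$-Lipschitz function with values in a separable Hilbert space. For $T\le s\le t$,
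\begin{equation}\label{eq:avg}
\bigg\|\int_s^t\xi^f_u\md u\bigg\|_p\le C(1+t-s)^{1/2},\qquad \|\cD(s,t)\|_p\le C(1+t-s)^{1-\delta}.
\end{equation}
Moreover, for each $\eps>0$ there is a random variable $\Xi$ with $\E\Xi\le C$ such that, for all $T\le s\le t$,
\begin{equation}\label{eq:avgas}
\bigg|\int_s^t\xi^f_u\md u\bigg|\le\Xi\,t^\eps(1+t-s)^{1/2},\qquad \cD(s,t)\le\Xi\,t^\eps(1+t-s)^{1-\delta}.
\end{equation}
\end{prop}

The proof needs two lemmas.

\begin{lem}\label{lem:frozen}
For $m,m'\in U$, $x\in\bR^d$ and $t\ge0$,
\[
\cW_1(\delta_xP^m_t,\delta_xP^{m'}_t)+\cW_1(\mu_m,\mu_{m'})\le C|m-m'|,\qquad \mu_m(|\cdot|^p)\le C_p(1+|m|^p).
\]
The map $\Phi$ is Lipschitz and sends bounded sets to relatively compact sets. It satisfies $|\Phi(m)|\le C_1+q|m|$, where $q=\sqrt{\beta/\alpha}<1$ and $C_1\ge|\varphi(0)|$ is a constant.
\end{lem}

\begin{proof}
By \eqref{eq:stab}, $\cW_1(\nu P^m_h,\nu P^{m'}_h)\le C|m-m'|$ for $h\le1$ and every initial law $\nu$ with finite first moment. Split $[0,t]$ into intervals of length at most one, and change the parameter on one interval at a time. By \eqref{eq:erg}, the resulting errors are bounded by a geometric series. This proves the first estimate, and $t\to\infty$ gives the one for $\mu_m$.

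The moment bounds follow from \eqref{eq:mom} and Fatou's lemma. For $p=2$ they read $\mu_m(|\cdot|^2)\le C+q^2|m|^2$, which gives the bound on $\Phi$. Finally, a set of measures with bounded second moments is relatively compact for $\cW_1$, and $|\mu(\varphi)-\nu(\varphi)|\le\cW_1(\mu,\nu)$.
\end{proof}

For $f$ as in Proposition~\ref{prop:avg}, define
\[
\Psi(x,m)=\int_0^\infty[P^m_sf(x)-\mu_m(f)]\md s .
\]
The integrand is bounded by $C\me^{-cs}(1+|x|+|m|)$. It is $K\me^{-cs}$-Lipschitz in $x$ and, by Lemma~\ref{lem:frozen}, $C$-Lipschitz in $m$. Using $\min(u,v)\le u^{9/10}v^{1/10}$, we obtain $|\Psi(x,m)|\le C(1+|x|+|m|)$ and
\begin{equation}\label{eq:reg}
|\Psi(x,m)-\Psi(x',m')|\le C|x-x'|+C|m-m'|^{9/10}(1+|x|+|m|+|m'|)^{1/10}.
\end{equation}

\begin{lem}\label{lem:mart}
For integers $k\ge T$,
\begin{equation}\label{eq:dec}
\int_k^{k+1}\xi^f_s\md s=\Delta_k+\Psi(Y_k,m_k)-\Psi(Y_{k+1},m_{k+1})+R_k,
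\end{equation}
where $\Delta_k$ is $\cF_{k+1}$-measurable, $\E[\Delta_k|\cF_k]=0$, $\|\Delta_k\|_p\le C$ and $\|R_k\|_p\le Ck^{-9/16}$.

Furthermore, $\E[|\Delta_k|^2|\cF_k]=Q(Y_k,m_k)$ for a bounded continuous function $Q$. The function $v_f(m)$ equals $\mu_m(Q(\cdot,m))$ and is continuous, and
\begin{equation}\label{eq:ces}
\frac1j\sum_{k=T}^{j}\big[Q(Y_k,m_k)-v_f(m_k)\big]\to0\quad\text{in }L^1\text{ as }j\to\infty .
\end{equation}
\end{lem}

\begin{proof}
For a path $w$ on $[0,1]$, set
\begin{equation}\label{eq:H}
H_m(w)=\int_0^1[f(w_s)-\mu_m(f)]\md s+\Psi(w_1,m)-\Psi(w_0,m).
\end{equation}
Let $\hat X^{x,m}$ solve \eqref{eq:frozen} with initial point $x$. The definition of $\Psi$ gives $\E H_m(\hat X^{x,m})=0$. Comparing with an independent copy and using \eqref{eq:indep}, we get $\|H_m(\hat X^{x,m})\|_p\le C$ uniformly in $(x,m)$.

Let $\hat Y$ solve \eqref{eq:frozen} on $[k,k+1]$ with parameter $m_k$, initial point $Y_k$ and the same Wiener process as $Y$. Put $\Delta_k=H_{m_k}(\hat Y_{k+\cdot})$. Then \eqref{eq:dec} holds with
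\[
R_k=\int_k^{k+1}\big[f(Y_s)-f(\hat Y_s)-\mu_{m_s}(f)+\mu_{m_k}(f)\big]\md s+\Psi(Y_{k+1},m_{k+1})-\Psi(\hat Y_{k+1},m_k).
\]
By \eqref{eq:stab} and \eqref{eq:slow}, $\|Y_s-\hat Y_s\|_p\le Ck^{-5/8}$. Together with \eqref{eq:reg}, this gives $\|R_k\|_p\le Ck^{-9/16}$.

Put $Q(x,m)=\E|H_m(\hat X^{x,m})|^2$. By \eqref{eq:stab}, the function $\sqrt Q$ satisfies \eqref{eq:reg}. Since it is bounded, so does $Q$. Hence $\mu_m(Q(\cdot,m))$ is continuous in $m$. It equals $v_f(m)$, as one sees from \eqref{eq:dec} for the stationary frozen process, where $R_k=0$.

To prove \eqref{eq:ces}, write $Q_k=Q(Y_k,m_k)$ and fix an integer $i\ge1$. The variables $Q_{k+i}-\E[Q_{k+i}|\cF_k]$ are bounded, and they are orthogonal when their indices differ by at least $i$. Their Ces\`aro means therefore tend to zero in $L^2$. Comparing $Y$ with the frozen process on $[k,k+i]$, and then using \eqref{eq:erg}, we find
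\[
\limsup_{k\to\infty}\E\big|\E[Q_{k+i}|\cF_k]-v_f(m_k)\big|\le C\me^{-ci}.
\]
Letting $i\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:avg}]
Sum \eqref{eq:dec} over the unit intervals contained in $[s,t]$. The terms in $\Psi$ telescope, and the remainders contribute at most $C(1+t-s)^{7/16}$. Burkholder's inequality bounds the martingale by $C(1+t-s)^{1/2}$. The two incomplete intervals contribute a constant. This is the first estimate in \eqref{eq:avg}.

For the second, let $0<h\le1$, and let $(\chi_z)_{z\in h\mathbf Z^d}$ be the partition of unity formed by the multilinear hat functions. Each $\chi_z$ is $C/h$-Lipschitz and is supported within distance $\sqrt d\,h$ of $z$. If $g$ is $1$-Lipschitz and $g(0)=0$, then
\[
\bigg|g(x)-\sum_{|z|\le1/h}g(z)\chi_z(x)\bigg|\le\sqrt d\,h+h\sum_z|z|^2\chi_z(x)\le Ch(1+|x|^2).
\]
The sum on the left has at most $Ch^{-2d}$ terms, with coefficients at most $1/h$. Applying the first estimate to each $\chi_z$, and writing $\Theta=1+t-s$, we get
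\[
\|\cD(s,t)\|_p\le C(h\Theta+h^{-2d-2}\Theta^{1/2}).
\]
Now take $h=\Theta^{-\delta}$.

For integer $s$ and $t$, \eqref{eq:avgas} follows by summing $p$-th moments over all pairs, with $p>2/\eps$. An incomplete interval inside $[k,k+1]$ contributes at most $\int_k^{k+1}[|Y_u|+\mu_{m_u}(|\cdot|)]\md u$. This variable has moments of all orders bounded uniformly in $k$, so it is handled in the same way.
\end{proof}

\section{Proofs of Theorems \ref{thm:conv} and \ref{thm:clt}}

Let $\ell\ge1$ be a Lipschitz constant of $\Phi$, and write $F_\theta(m)=m-\theta\Phi(m)$. Since $\Phi$ is a compact map, $D\Phi(m)$ is a compact operator. Thus $m\notin\cS$ if and only if $I-\theta D\Phi(m)$ is invertible for all $\theta\in[0,1]$.

\begin{lem}\label{lem:inv}
Let $\cK'\subset U\setminus\cS$ be compact. There are $\varrho>0$ and $L\ge1$ such that $V=\{m:\dist(m,\cK')\le\varrho\}$ is contained in $U$ and, for all $\theta\in[0,1]$,
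\begin{equation}\label{eq:sec}
|m-m'|\le L|F_\theta(m)-F_\theta(m')|\quad\text{if }m,m'\in V,\ |m-m'|\le\varrho .
\end{equation}
Moreover, every continuous path $(m_u)_{s\le u\le t}$ in $V$ satisfies
\begin{equation}\label{eq:path}
|m_t-m_s|\le L\max_{s\le u\le t}|F_\theta(m_t)-F_\theta(m_u)|.
\end{equation}
\end{lem}

\begin{proof}
By compactness, $\|(I-\theta D\Phi(m))^{-1}\|\le L_0/2$ on $[0,1]\times\cK'$ for some $L_0\ge1$. Choose $\varrho$ so that each closed ball of radius $2\varrho$ with center $m\in\cK'$ lies in $U$, and $\|D\Phi-D\Phi(m)\|\le1/L_0$ on that ball. The mean value inequality gives \eqref{eq:sec} with constant $L_0$.

This implies \eqref{eq:path} when $|m_t-m_s|\le\varrho$. Otherwise $|m_t-m_u|=\varrho$ for some $u$, and the maximum in \eqref{eq:path} is at least $\varrho/L_0$. Both claims thus hold with $L=L_0\operatorname{diam}(V)/\varrho$.
\end{proof}

For $t\ge T\ge1$ and $a'\le a$, the gains satisfy
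\begin{equation}\label{eq:gain}
\frac1t\le\gamma_a(t)\le Ct^{-5/8},\qquad \gamma_{a'}(t)\le2\me^{-\Lambda(a-a')}\gamma_a(t).
\end{equation}
Here $\Lambda=n\log2$ if $n<\infty$, and $\Lambda=\frac18\log T$ if $n=\infty$. The following deterministic comparison between scales is the main step of the paper.

\begin{lem}\label{lem:scale}
Let $V$ and $L$ be as in Lemma~\ref{lem:inv}, let $1\le T<T'$, and suppose that $\Lambda\ge48\ell L$ in \eqref{eq:gain}. Let $m:[T,T']\to V$ be continuous, and suppose that
\begin{equation}\label{eq:x}
m_t=\int_0^1x_a(t)\md a+N_t,\qquad \dot x_a(t)=\gamma_a(t)\,r_a(t),\qquad r_a(t)=\Phi(m_t)-x_a(t),
\end{equation}
where $a\mapsto x_a(T)$ is bounded and measurable. Then, for $0\le\kappa\le1/2$,
\[
\sup_{a,t}t^\kappa|r_a(t)|\le C\eta,\qquad\text{where}\quad \eta=T^\kappa\sup_a|r_a(T)|+\sup_tt^\kappa|N_t| .
\]
The constant $C$ depends only on $\ell L$.
\end{lem}

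\begin{proof}
Put $\Lambda_0=16\ell L$ and
\[
M=\sup_{a\in[0,1),\ t\in[T,T']}\me^{\Lambda_0a}\,t^\kappa|r_a(t)|<\infty .
\]
Fix $a$, and take $\theta=1-a$, the mass of the faster scales. By \eqref{eq:x},
\begin{equation}\label{eq:split}
F_\theta(m_u)=\int_0^ax_{a'}(u)\md a'-\int_a^1r_{a'}(u)\md a'+N_u .
\end{equation}
Let $T\le s\le u\le t\le T'$. The fast scales satisfy
\[
\int_a^1|r_{a'}(u)|\md a'\le s^{-\kappa}\,\frac{M\me^{-\Lambda_0a}}{\Lambda_0}.
\]
For the slow scales, \eqref{eq:gain} and $\Lambda\ge3\Lambda_0$ give
\begin{align*}
\int_0^a|x_{a'}(t)-x_{a'}(u)|\md a'
&\le s^{-\kappa}M\int_s^t\!\!\int_0^a\me^{-\Lambda_0a'}\gamma_{a'}(v)\md a'\md v\\
&\le s^{-\kappa}M\me^{-\Lambda_0a}\,\frac{2G_a(s,t)}{\Lambda-\Lambda_0}
\le s^{-\kappa}\,\frac{M\me^{-\Lambda_0a}}{\Lambda_0}\,G_a(s,t).
\end{align*}
Inserting these bounds into \eqref{eq:split} and \eqref{eq:path}, we obtain
\begin{equation}\label{eq:osc}
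|m_t-m_s|\le Ls^{-\kappa}\bigg[\frac{M\me^{-\Lambda_0a}}{\Lambda_0}\big(2+G_a(s,t)\big)+2\eta\bigg].
\end{equation}

Let $\mathsf p$ be the probability measure on $[T,t]$ with distribution function $s\mapsto\me^{-G_a(s,t)}$. Solving the linear equation for $x_a$ yields
\[
r_a(t)=\int_{[T,t]}[\Phi(m_t)-\Phi(m_s)]\,\mathsf p(\md s)+\me^{-G_a(T,t)}r_a(T).
\]
Since $\gamma_a(v)\ge1/v$, we have $(t/s)^\kappa\le\me^{G_a(s,t)/2}$ and $\me^{-G_a(T,t)}\le T/t$. Under $\mathsf p$, the variable $G_a(s,t)$ is a standard exponential variable truncated at $G_a(T,t)$. Therefore \eqref{eq:osc} gives
\begin{align*}
t^\kappa|r_a(t)|
&\le\ell L\int_0^\infty\me^{-g/2}\bigg[\frac{M\me^{-\Lambda_0a}}{\Lambda_0}(2+g)+2\eta\bigg]\md g+\eta\\
&=\frac12M\me^{-\Lambda_0a}+(4\ell L+1)\eta .
\end{align*}
Multiplying by $\me^{\Lambda_0a}$ and taking the supremum, we conclude that $M\le2(4\ell L+1)\me^{\Lambda_0}\eta$.
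\end{proof}

For finite $n$, the condition on $\Lambda$ holds when $n\ge70\ell L$. For $n=\infty$, it holds for all large $T$, whatever $\ell$ and $L$ are. This is why one weight serves all equations.

The next lemma puts the random system \eqref{eq:z} in the form \eqref{eq:x}.

\begin{lem}\label{lem:noise}
Let $\pi=\pi^{(n)}$, and let \eqref{eq:slow} hold from the integer time $T$ on. Define
\[
N_a(t)=\int_T^t\gamma_a(s)\me^{-G_a(s,t)}\xi^\varphi_s\md s,\qquad x_a=z_a-N_a,\qquad N_t=\int_0^1N_a(t)\md a .
\]
Then \eqref{eq:x} holds. With $\kappa=\delta/2$, there is a random variable $\Xi$ such that $\E\Xi\le C$ and
\begin{equation}\label{eq:N}
\sup_a|N_a(t)|\le\Xi\,t^{-\kappa},\qquad t\ge T .
\end{equation}
If $\bB$ is a Hilbert space, one may take any $\kappa<5/16$ for $n=\infty$, and any $\kappa<1/2$ for $n<\infty$.
\end{lem}

\begin{proof}
Equation \eqref{eq:x} follows from $\varphi(Y_t)=\Phi(m_t)+\xi^\varphi_t$. Fix $a$ and $t$. The function $w(s)=\gamma_a(s)\me^{-G_a(s,t)}$ is nondecreasing, because $\gamma_a'(s)/\gamma_a(s)\ge-1/s\ge-\gamma_a(s)$. The positive measure $\nu(\md s)=w(T)\delta_T(\md s)+w'(s)\md s$ on $[T,t]$ has mass $\gamma_a(t)$, and
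\[
\int(t-s)\,\nu(\md s)=\int_T^tw(s)\md s\le1,\qquad N_a(t)=\int\bigg(\int_s^t\xi^\varphi_u\md u\bigg)\nu(\md s).
\]
With $\Xi$ from \eqref{eq:avgas}, Jensen's inequality gives
\[
|N_a(t)|\le\Xi\,t^\eps\,\gamma_a(t)\big(1+1/\gamma_a(t)\big)^{1-\delta}\le C\,\Xi\,t^\eps\gamma_a(t)^\delta .
\]
Take $\eps=\delta/8$ and use \eqref{eq:gain}. In the Hilbert case, replace $\delta$ by $1/2$ and take $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Fix $R>C_1/(1-q)$, let $B_R$ be the open ball of radius $R$ in $\bB$, and set $\cK=\cco\Phi(U\cap B_R)$. By Lemma~\ref{lem:frozen}, $\cK$ is a nonempty compact convex subset of $U\cap B_R$, and it contains every fixed point of $\Phi$. We apply Lemma~\ref{lem:noise} with $T=1$, and we argue pathwise on the event $\{\Xi<\infty\}$.

\emph{Step 1: $\dist(m_t,\cK)\to0$.}
For $1\le s\le t$, the vector $x_a(t)$ is a convex combination of $x_a(s)$ and of the values $\Phi(m_u)$, $s\le u\le t$. The weight of $x_a(s)$ is at most $s/t$. Taking $s=1$, we see that $M_t=\sup_{1\le u\le t}|m_u|$ satisfies
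\[
M_t\le\sup_a|x_a(1)|+C_1+qM_t+\Xi .
\]
Thus $m_t$ is bounded. Taking $s$ large and then letting $t\to\infty$ gives $\limsup|m_t|\le C_1+q\limsup|m_t|$. Hence $m_t\in B_R$ and $\Phi(m_t)\in\cK$ for all large $t$. The same representation now shows that $\dist(m_t,\cK)\to0$. In particular, the set $\cK_\infty$ of limit points of $m_t$ is nonempty, compact and connected, and $\dist(m_t,\cK_\infty)\to0$.

\emph{Step 2: convergence of $m_t$.}
In case (a), assume that $\cK_\infty\cap\cS=\emptyset$, and apply Lemma~\ref{lem:inv} to $\cK_\infty$. In case (b), apply it to $\cK$, and let $n_0=\lceil70\ell L\rceil$. In both cases there is a finite time after which $m_t\in V$ and $\Lambda\ge48\ell L$. Lemma~\ref{lem:scale}, applied from that time on, and \eqref{eq:N} give
\[
|\Phi(m_t)-m_t|\le\sup_a|r_a(t)|+|N_t|=O(t^{-\kappa}).
\]
So $\cK_\infty$ consists of fixed points of $\Phi$. These are isolated in $V$, by \eqref{eq:sec} with $\theta=1$, and hence $\cK_\infty$ is a single point $m_*$. Using \eqref{eq:sec} again, together with $z_a=\Phi(m_t)-r_a+N_a$, we get
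\begin{equation}\label{eq:zrate}
|m_t-m_*|+\sup_a|z_a(t)-m_*|=O(t^{-\kappa})
\end{equation}
for every $\kappa$ allowed in Lemma~\ref{lem:noise}.

\emph{Step 3: convergence of the empirical measure.}
By Kantorovich duality and Lemma~\ref{lem:frozen},
\begin{equation}\label{eq:emp}
\cW_1(\cE_t[Y],\mu_*)\le\frac{\cD(1,t)}t+\frac Ct\int_1^t|m_s-m_*|\md s+O(t^{-1}).
\end{equation}
This is $O(t^{-\delta/2})$ by \eqref{eq:avgas} and \eqref{eq:zrate}. The moment bounds and the Borel--Cantelli lemma give $\cE_t[Y](|\cdot|^4)=O(t^\eps)$ a.s.\ for every $\eps>0$. The bound on $\cW_2$ then follows from the interpolation inequality $\cW_2\le\cW_1^{1/3}(\cW_4')^{2/3}$, where $\cW_4'$ denotes the $L^4$ cost of a $\cW_1$-optimal coupling.

\emph{Step 4: uniqueness in case \textup{(b)}.}
Fix $m^\circ\in\cK$, and consider the equation $F_\theta(m)=(1-\theta)m^\circ$ for $\theta\in[0,1]$. Any solution in $U\cap B_R$ lies in $\cK$, by convexity. The implicit function theorem and the compactness of $\cK$ then show that the number of solutions in $\cK$ is finite and locally constant in $\theta$. This number is one at $\theta=0$, and hence also at $\theta=1$.
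\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Part (a) is contained in \eqref{eq:zrate}. For (b), use \eqref{eq:zrate} with $\kappa=3/10$. We have $1/\gamma_a(s)\le s^{3/4}$ and $0\le(1/\gamma_a)'(s)\le s^{-1/4}$ for $s\ge1$. Integration by parts therefore gives, almost surely,
\[
\int_1^t[\varphi(Y_s)-m_s]\md s=\int_0^1\!\!\int_1^t\frac1{\gamma_a(s)}\,\frac{\md}{\md s}[z_a(s)-m_*]\md s\md a=O(t^{9/20}).
\]
By \eqref{eq:taylor},
\[
\varphi(Y_s)-m_s=\xi^\varphi_s-(I-A)(m_s-m_*)+O(s^{-3/5}).
\]
Consequently,
\[
\int_1^t(m_s-m_*)\md s=(I-A)^{-1}\int_1^t\xi^\varphi_s\md s+o(\sqrt t).
\]
Since $f(Y_s)-\mu_*(f)=\xi^f_s+l(m_s-m_*)+O(s^{-3/5})$, it follows that
\[
\int_0^t[f(Y_s)-\mu_*(f)]\md s=\int_1^t\xi^{\tilde f}_s\md s+o(\sqrt t).
\]
Apply Lemma~\ref{lem:mart} to a multiple of $\tilde f$. The last integral equals $\sum_{k<\lfloor t\rfloor}\Delta_k$ up to an error that is $o(\sqrt t)$ in $L^2$. The fourth moments of the $\Delta_k$ are bounded, which gives the Lindeberg condition. By \eqref{eq:ces}, the averages of their conditional variances converge in probability to $v_{\tilde f}(m_*)$. The martingale central limit theorem \cite[Corollary~3.1]{HH} gives the result.
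\end{proof}

\section{Selection among several invariant measures}

In this section $\sigma$ is invertible everywhere, and we prove Theorem~\ref{thm:sel}. We use the following form of the support theorem.

\begin{lem}\label{lem:tube}
Let $Y$ solve \eqref{eq:si} or \eqref{eq:frozen} with initial point $y$. For every $C^1$ path $w$ on $[0,T]$ with $w_0=y$ and every $\eps>0$, we have $\bP(\sup_{t\le T}|Y_t-w_t|<\eps)>0$.
\end{lem}

\begin{proof}
Let $Z=Y-w$, and let $\tau$ be the first time at which $|Z|=\eps$. Up to time $\tau\wedge T$, the arguments of the coefficients stay in a compact subset of $\bR^d\times U$, on which $b$ and $\sigma^{-1}$ are bounded. Given $M>0$, Girsanov's theorem provides an equivalent measure $\tilde\bP$ under which $\md Z=-MZ\md t+\sigma\md\tilde W$ up to that time. It\^o's formula for $|Z|^4$ gives
\[
\eps^4\,\tilde\bP(\tau\le T)\le T\sup_{r\ge0}(Cr^2-4Mr^4)\le C'T/M .
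\]
Hence $\tilde\bP(\tau>T)>0$ for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sel}\textup{(a)}]
Apply Lemma~\ref{lem:inv} to $\{m_*\}$, so that $V$ is a closed ball of radius $\varrho$. Let $n\ge70\ell L$ or $n=\infty$. For $0<\eps<\min(1,\varrho)$ and an integer $T$, set
\[
\cG=\Big\{|Y_T-y|\le1,\ \sup_a|z_a(T)-m_*|\le\eps\Big\}.
\]

We first show that $\bP(\cG)>0$ for large $T$. Approximate $\mu_*$ in $\cW_1$ by a finitely supported measure. Choose a smooth $1$-periodic path $w$ with $w_0=y$ that spends nearly all of its time at the atoms, in the right proportions. In this way we can ensure that $\bar\varphi=\int_0^1\varphi(w_s)\md s$ lies within $\eps/3$ of $m_*$. The integrals $\int_s^t[\varphi(w_u)-\bar\varphi]\md u$ are bounded. By the integration by parts in the proof of Lemma~\ref{lem:noise}, the running averages $z_a$ computed along $w$ converge to $\bar\varphi$, uniformly in $a$. For large $T$, the event $\cG$ therefore contains $\{\sup_{t\le T}|Y_t-w_t|<\eps/3\}$, and Lemma~\ref{lem:tube} applies.

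Now work under $\bP(\cdot\,|\,\cG)$. By Lemma~\ref{lem:wp}, \eqref{eq:slow} holds from time $T$ on, with constants independent of $T$ and $\eps$. Apply Lemma~\ref{lem:noise} from time $T$, with $\kappa=\delta/2$. By Markov's inequality, with conditional probability at least $1/2$ we have $|N_t|\le Ct^{-\kappa}$ for all $t\ge T$. Also $|r_a(T)|\le(\ell+1)\eps$. If $n=\infty$, take $T$ so large that $\Lambda\ge48\ell L$. On the event just described, Lemma~\ref{lem:scale} and \eqref{eq:sec} give
\[
|m_t-m_*|\le L|m_t-\Phi(m_t)|\le C(\eps T^\kappa+1)t^{-\kappa}
\]
for as long as $m_t$ has not left $V$. Here $C$ does not depend on $\eps$ or $T$.

Choose first $\eps$ and then $T$ so that $C(\eps+T^{-\kappa})<\varrho$. Then $m_t$ never reaches the boundary of $V$, and it converges to $m_*$. By \eqref{eq:emp}, $\cW_1(\cE_t[Y],\mu_*)\to0$ a.s.\ on this event of positive probability.
\end{proof}

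For part (b), let $\psi$ be the density of $\pi$. Since $\psi$ has bounded variation, there is a finite signed measure $\nu$ on $(0,1]$ such that $\psi(s)=\nu((s,1])$ for almost every $s$. Hence
\begin{equation}\label{eq:bv}
m_t=\frac1t\int\bigg(\int_0^{tv}\varphi(Y_u)\md u\bigg)\nu(\md v),\qquad \hat\pi(\zeta)=\frac1{\zeta+1}\int v^{\zeta+1}\,\nu(\md v).
\end{equation}
By the first formula, $\cW_1(\cE_t[Y],\mu_*)\to0$ implies $m_t\to m_*$.

\begin{proof}[Proof of Theorem~\ref{thm:sel}\textup{(b)}]
Suppose that $\Gamma=\{m_t\to m_*\}$ has positive probability. Complexify $\bB$, put $A=D\Phi(m_*)$, and choose a unit vector $\mathbf u$ with $A^*\mathbf u=\bar\lambda\mathbf u$. Let $f=\la\varphi,\mathbf u\ra$. We show that $v_f(m_*)=0$, and then that this is impossible.

\emph{Step 1: two branches.}
For an integer $T\ge1$, let $Y'$ be the solution driven by the increments of $W$ up to time $T$, and by independent increments afterwards. We mark the objects built from $Y'$ with a prime. Given $\cF_T$, the processes $Y$ and $Y'$ are independent and identically distributed. By L\'evy's zero--one law, $p_T=\bP(\Gamma|\cF_T)$ satisfies
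\begin{equation}\label{eq:levy}
\|p_T-\mathbf 1_\Gamma\|_2+\|p_T-\mathbf 1_{\Gamma\cap\Gamma'}\|_2\to0\quad\text{as }T\to\infty .
\end{equation}

For $\tau\ge0$, write $t=T\me^\tau$ and $Z(\tau)=m_t-m'_t$. The kernel $\mathsf k(\tau)=\me^{-\tau}\psi(\me^{-\tau})$ has Laplace transform $\hat\pi$. Since the two paths agree up to time $T$,
\begin{equation}\label{eq:volt}
Z=\mathsf k*(AZ+h)+N,
\end{equation}
where $*$ is convolution on $[0,\infty)$ and
\[
h(\tau)=\Phi(m_t)-\Phi(m_t')-AZ(\tau),\qquad N(\tau)=\frac1t\int_T^t\psi(u/t)\,[\xi_u^\varphi-(\xi_u^\varphi)']\md u .
\]
By the representation of $\psi$ and \eqref{eq:avg}, $\|N(\tau)\|_2\le Ct^{-1/2}$. On $\Gamma\cap\Gamma'$, the function $Z$ is bounded and $|h(\tau)|\le\eps_T|Z(\tau)|$ for all $\tau$. Here $\eps_T$ is the supremum of $\|D\Phi-A\|$ over the segments $[m_t,m'_t]$, $t\ge T$. Since $D\Phi$ is continuous, $\eps_T\mathbf 1_{\Gamma\cap\Gamma'}\to0$ in probability.

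\emph{Step 2: a constraint on the noise.}
The function $\hat\pi$ is analytic on $\{\RE\zeta>-1\}$. On the closed right half-plane it has modulus at most one and, by \eqref{eq:bv}, tends to zero at infinity. The compact operator $A$ has finitely many eigenvalues of modulus at least one. Hence $I-\hat\pi(\zeta)A$ fails to be invertible at only finitely many points of this half-plane. Choose $c_0\in(0,\RE\zeta_0)$ so that its inverse exists on the line $\RE\zeta=c_0$. The inverse is then bounded on that line.

Write $\|g\|_\star^2=\int_0^\infty\me^{-2c_0\tau}|g(\tau)|^2\md\tau$, so that $\E\|N\|_\star^2\le C/T$. On $\Gamma\cap\Gamma'$ we have $\|Z\|_\star<\infty$, and Plancherel's theorem applied to \eqref{eq:volt} gives
\[
\|Z\|_\star\le C(\eps_T\|Z\|_\star+\|N\|_\star).
\]
Thus $\|Z\|_\star\le2C\|N\|_\star$ whenever $\eps_T\le1/(2C)$.

Now take the Laplace transform of \eqref{eq:volt} at $\zeta_0$, and pair it with $\mathbf u$. The terms in $Z$ cancel, because $\lambda\hat\pi(\zeta_0)=1$. On $\Gamma\cap\Gamma'\cap\{\eps_T\le1/(2C)\}$, we are left with
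\[
|\la\hat N(\zeta_0),\mathbf u\ra|\le|\hat h(\zeta_0)|\le C'\eps_T\|N\|_\star .
\]
On the other hand, $N$ is the convolution of $\mathsf k$ with $\tau\mapsto\xi_t^\varphi-(\xi_t^\varphi)'$. Therefore
\[
\sqrt T\,\la\hat N(\zeta_0),\mathbf u\ra=\lambda^{-1}(S_T-S_T'),\qquad S_T=\sqrt T\int_T^\infty(T/u)^{\zeta_0}\,\xi^f_u\,\frac{\md u}u .
\]
Since $\sqrt T\|N\|_\star$ is bounded in $L^2$, we conclude that
\begin{equation}\label{eq:S}
\mathbf 1_{\Gamma\cap\Gamma'}(S_T-S_T')\to0\quad\text{in probability.}
\end{equation}

\emph{Step 3: $v_f(m_*)=0$.}
Put $w_k=\sqrt T\,(T/k)^{\zeta_0}/k$ and $M_T=\sum_{k\ge T}w_k\Delta_k$, with $\Delta_k$ from Lemma~\ref{lem:mart}. The function $u\mapsto\sqrt T(T/u)^{\zeta_0}/u$ has supremum and total variation at most $CT^{-1/2}$ on $[T,\infty)$. Also $\sum_{k\ge T}|w_k|k^{-9/16}\le CT^{-1/16}$. So \eqref{eq:dec} and summation by parts give $\|S_T-M_T\|_2\le CT^{-1/16}$.

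Since $\sum_{k\ge T}|w_k|^2\le C$, Burkholder's inequality gives $\|M_T\|_4\le C$. Hence $|M_T-M'_T|^2$ is bounded in $L^2$. By \eqref{eq:levy} and \eqref{eq:S}, it follows that $\E[p_T|M_T-M_T'|^2]\to0$.

Given $\cF_T$, the variables $M_T$ and $M'_T$ are independent, centered and identically distributed. Thus, for some $c_1>0$,
\[
\E[p_T|M_T-M'_T|^2]=2\,\E\bigg[p_T\sum_{k\ge T}|w_k|^2Q(Y_k,m_k)\bigg]\ge c_1\E\bigg[\frac{p_T}T\sum_{k=T}^{2T-1}Q(Y_k,m_k)\bigg].
\]
By \eqref{eq:ces} and \eqref{eq:levy}, the right-hand side tends to $c_1v_f(m_*)\bP(\Gamma)$. Hence $v_f(m_*)=0$.

\emph{Step 4: the contradiction.}
By Lemma~\ref{lem:tube}, $\mu_*$ has full support. The function $Q(\cdot,m_*)$ is continuous and nonnegative, and its integral against $\mu_*$ is zero, so it vanishes everywhere. This means that $H_{m_*}(\hat X^{x,m_*})=0$ a.s.\ for every $x$. The functional $H_{m_*}$ in \eqref{eq:H} is continuous for the uniform norm. By Lemma~\ref{lem:tube}, it therefore vanishes at the constant path $x$, which gives $f(x)=\mu_*(f)$.

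So $f$ is constant. Then $\la\Phi(m),\mathbf u\ra=\mu_m(f)$ does not depend on $m$, and $A^*\mathbf u=0$. This contradicts $\lambda\ne0$.
\end{proof}

\section{Examples}

In Examples~\ref{ex:loop} and~\ref{ex:mono}, a \emph{confining potential} is a $C^2$ function whose Hessian is uniformly positive definite outside a compact set. It may have many wells. In the first three examples, Assumption~\ref{as:1} follows from \eqref{eq:eb}, while Assumption~\ref{as:2} and \eqref{eq:taylor} follow from Proposition~\ref{prop:diff}.

\begin{exam}[Negative feedback of arbitrary strength]\label{ex:loop}
Let $V_1,\dots,V_d$ be confining potentials on $\bR$, and let $J_1\cdots J_d<0$. With indices taken modulo $d$, consider
\[
\md X^i_t=\big[-V_i'(X^i_t)+J_i\,\E\tanh X^{i-1}_t\big]\md t+\sqrt2\md W^i_t .
\]
Here $\varphi(x)=(\tanh x_i)_i$ and $U=(-2,2)^d$. The $i$-th marginal of $\mu_m$ has density proportional to $\exp(-V_i(x)+J_im_{i-1}x)$. The only nonzero entries of $D\Phi(m)$ are therefore
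\[
\partial\Phi_i/\partial m_{i-1}=J_i\operatorname{Cov}_{\mu_m}(\tanh x_i,x_i),
\]
and these covariances are positive. Hence $D\Phi(m)^d$ is a negative multiple of the identity, so $D\Phi(m)$ has no positive eigenvalue. Theorems~\ref{thm:A} and~\ref{thm:clt} apply, however large the $|J_i|$ are.

Now take $d\ge3$, $V_i(x)=x^2/2$ and $|J_i|=J$. Then $m_*=0$. The eigenvalues of $A=D\Phi(0)$ are the roots of $\lambda^d=-(Jg)^d$, where $g=\E\tanh'(Z)$ and $Z$ is standard normal. Suppose that $Jg\cos(\pi/d)>1$. By Remark~\ref{rmk:leb}, with the Lebesgue weight the empirical measure almost surely fails to converge to $\mu_*$.

The McKean--Vlasov flow is unstable at $\mu_*$ too. Indeed, it preserves the family $\mathcal N(u,I)$, on which it reads $\dot u_i=-u_i+J_i\E\tanh(u_{i-1}+Z)$. The linearization at $u=0$ is $A-I$, which has an eigenvalue with positive real part. Nevertheless, with $\pi^{(\infty)}$, or with $\pi^{(n)}$ for large $n$, a single trajectory converges to $\mu_*$ almost surely.
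\end{exam}

\begin{exam}[Convex energies and monotone games]\label{ex:mono}
Let $\bB$ be a Hilbert space, and let $\varphi$ be bounded with bounded first and second derivatives. Let $U$ be a ball, and let $g:U\to\bB$ have a bounded Lipschitz derivative and satisfy $\la g(m)-g(m'),m-m'\ra\ge0$. For a confining potential $V$, take
\[
b(x,m)=-\nabla_x\big[V(x)+\la\varphi(x),g(m)\ra\big],\qquad \sigma=\sqrt2\,I .
\]
Then $D\Phi(m)=-\Sigma_mDg(m)$, where $\Sigma_m$ is the covariance operator of $\varphi$ under $\mu_m$. Suppose that $D\Phi(m)h=\lambda h$ with $\lambda>0$, and put $h'=Dg(m)h$. Then
\[
0\le\lambda\la h,h'\ra=-\la\Sigma_mh',h'\ra\le0 .
\]
Thus $\Sigma_mh'=0$, and so $h=0$. Theorems~\ref{thm:A} and~\ref{thm:clt} apply. When $g$ is the gradient of a convex function, this is the type of mean-field Langevin dynamics studied in~\cite{DRSW}. Here $\bB$ may be infinite-dimensional, and $g$ need not be a gradient.
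\end{exam}

\begin{exam}[A phase transition]
The double-well equation
\[
\md X_t=-[X_t^3-4X_t+2J(X_t-\E X_t)]\md t+\md W_t,\qquad J>0,
\]
appears in~\cite{DJL} as an example with several invariant measures for large $J$. With $\varphi(x)=x$ and $U=\bR$, condition \eqref{eq:conf} holds because of the cubic term, and $\Phi'(m)=4J\operatorname{Var}(\mu_m)$. By Theorem~\ref{thm:sel}, an invariant measure with variance below $1/(4J)$ is selected by $\pi^{(\infty)}$. One with variance above $1/(4J)$ is selected by no stationary weight.
\end{exam}

\begin{exam}[An ergodic equation for which all stationary weights fail]\label{ex:lin}
In $\bR^2$, consider
\[
\md X_t=(-B_1X_t+B_2\,\E X_t)\md t+\md W_t,\qquad B_1=\begin{pmatrix}1&0\\0&5\end{pmatrix},\quad B_2=\begin{pmatrix}5&-2\\15&0\end{pmatrix}.
\]
The matrix $B_2-B_1$ has trace $-1$ and determinant $10$, so $\E X_t\to0$ exponentially. The centered process $X_t-\E X_t$ is an ergodic Ornstein--Uhlenbeck process. Hence, from every initial law with finite second moment, the law of $X_t$ converges exponentially in $\cW_2$ to $\mu_*=\mathcal N(0,\operatorname{diag}(1/2,1/10))$.

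However, $D\Phi=B_1^{-1}B_2$ has eigenvalues $2$ and $3$. To apply Theorem~\ref{thm:sel}(b), replace $B_2m$ by a smooth compactly supported function that agrees with it for $|m|\le R$. The modified equation satisfies our assumptions, and its solution coincides with the original one on $\{\sup_t|m_t|<R\}$. A convergent path $m_t$ is bounded, so we may let $R\to\infty$. We conclude that, for every stationary weight, $\cE_t[Y]$ converges to $\mu_*$ in $\cW_1$ with probability zero.
\end{exam}

\section{Well-posedness and differentiability of the response map}

This section uses only Assumption~\ref{as:1}.

\begin{lem}\label{lem:wp}
Let $\pi$ be a stationary weight or one of the weights $\pi^{(n)}$. Then \eqref{eq:si} has a unique global strong solution, and \eqref{eq:slow} holds with $T=1$.

Suppose in addition that $\pi=\pi^{(n)}$. Let $T\ge1$, and let $\cG\in\cF_T$ be an event of positive probability on which $|Y_T|+\sup_a|z_a(T)|\le M$. Then \eqref{eq:slow} holds under $\bP(\cdot\,|\,\cG)$, with constants that may depend on $M$ but not on $T$ or $\cG$.
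\end{lem}

\begin{proof}
The map from the path of $Y$ to $m_t$ is nonanticipative and $1$-Lipschitz for the uniform norm, and $m_t$ is continuous in $t$. The usual Picard argument gives a unique solution up to an explosion time. By Minkowski's inequality,
\[
\|m_t\|_p\le|\varphi(0)|+u(t),\qquad u(t)=\sup_{s\le t}\|Y_s\|_p ,
\]
and the same bound holds for the processes stopped when $Y$ leaves a ball. It\^o's formula and Gronwall's inequality then exclude explosion and show that $u(t)<\infty$. Now \eqref{eq:mom} yields
\[
u(t)^p\le\max\bigg\{|y|^p,\ \frac{C_p+\beta\,(|\varphi(0)|+u(t))^p}{\beta+c_p}\bigg\}.
\]
Since $c_p>0$, the function $u$ is bounded.

For $\pi^{(n)}$, equations \eqref{eq:z} and \eqref{eq:gain} give $\|\dot m_t\|_p\le Ct^{-5/8}$. For a stationary weight, differentiating \eqref{eq:bv} gives $\|\dot m_t\|_p\le C/t$. This proves \eqref{eq:slow}.

For the last claim, note that $z_a(t)$ is a convex combination of $z_a(T)$ and of the values $\varphi(Y_s)$, $T\le s\le t$. We can therefore repeat the argument from time $T$, with $M+|\varphi(0)|$ in place of $|\varphi(0)|$.
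\end{proof}

Finally, we check Assumption~\ref{as:2} for elliptic equations. This is a linear response statement, and the argument is of the kind used in~\cite{HM}.

\begin{prop}\label{prop:diff}
Suppose that $\sigma$ does not depend on $m$ and has a bounded inverse. Suppose also that the Fr\'echet derivative $\partial_mb$ exists and is bounded and Lipschitz on $\bR^d\times U$. Let $f$ be a Lipschitz function with values in a separable Banach space. Then $m\mapsto\mu_m(f)$ is continuously differentiable, and its first-order Taylor remainder at each point is $O(|h|^2)$.
\end{prop}

\begin{proof}
Put $g_m=\sum_{k\ge0}[P^m_kf-\mu_m(f)]$. Like $\Psi$, the function $g_m(x)$ satisfies \eqref{eq:reg}. Since $g_m-P^m_1g_m=f-\mu_m(f)$ and $\mu_{m+h}$ is invariant for $P^{m+h}_1$,
\[
\mu_{m+h}(f)-\mu_m(f)=\mu_{m+h}\big(P_1^{m+h}g_m-P_1^mg_m\big).
\]
Write $\hat X=\hat X^{x,m}$. The Girsanov density that changes the parameter from $m$ to $m+h$ on $[0,1]$ equals $1+I_h+O(|h|^2)$ in $L^2$, uniformly in $x$, where
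\[
I_h=\int_0^1\big\la\sigma(\hat X_s)^{-1}\partial_mb(\hat X_s,m)h,\md W_s\big\ra .
\]
By \eqref{eq:indep}, $g_m(\hat X_1)-P^m_1g_m(x)$ is bounded in $L^2$. Hence, uniformly in $x$,
\[
P_1^{m+h}g_m(x)-P_1^mg_m(x)=\mathcal A(x,m)h+O(|h|^2),\qquad \mathcal A(x,m)h=\E\big[I_h\big(g_m(\hat X_1)-P^m_1g_m(x)\big)\big].
\]
The operator $\mathcal A(x,m)$ is bounded, and by \eqref{eq:stab} it satisfies \eqref{eq:reg} in operator norm. Lemma~\ref{lem:frozen} now gives
\[
\mu_{m+h}(f)-\mu_m(f)=\int\mathcal A(x,m)h\,\mu_m(\md x)+O(|h|^2).
\]
The same two facts show that the linear term depends continuously on $m$.
\end{proof}

\end{document}
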